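\documentclass[11pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\flm}{\textsc{Facility Location with Matching}\xspace}
\newcommand{\ufl}{\textsc{Uncapacitated Facility Location}\xspace}
\newcommand{\FLM}{\textsc{FLM}\xspace}
\newcommand{\UFL}{\textsc{UFL}\xspace}
\newcommand{\open}{\mathrm{open}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\PMM}{P_{\mathrm{MM}}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Servicing Matched Client Pairs through Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \flm, one must choose a maximum matching among the clients and connect each matched pair to a common open facility at minimum total cost. Abbasi, B\"ohm, Byrka, Mohammadi, and Shin (2026) gave a $3.868$-approximation algorithm, and the same bound on the integrality gap of a linear programming (LP) relaxation, by repeatedly rerouting a fractional solution along alternating paths.

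We give a short proof that needs no rerouting. Every compatible pair contains a client that the LP matches to an extent of at least one half, and we let that client represent the pair. With the same bifactor rounding algorithm that they use, this improves both bounds to $3.647$. The same proof gives their ratio of $2.218$ when a perfect matching exists. An appendix replaces the bifactor algorithm by a direct argument and lowers $3.647$ to $3.373$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\ufl (\UFL) asks for a set of facilities that minimizes the sum of the opening costs and the distances from the clients to their nearest open facilities. It has long been a testing ground for LP rounding~\cite{STA97,CS03,Svi02,BA10,Li13}, and algorithms for its variants often work by reducing to it.

This paper concerns \flm (\FLM), a variant that Abbasi, B\"ohm, Byrka, Mohammadi, and Shin~\cite{ABBMS26} introduced to model match-making services such as two-player online games. A \emph{compatibility graph} specifies which clients may be paired. A solution forms as many disjoint pairs as possible and sends both members of each pair to one open facility. The problem contains \UFL and metric minimum-cost maximum matching. It also contains the even-constrained facility location problem of Kim, Shin, and An~\cite{KSA23}.

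Abbasi et al.\ formulate an LP relaxation of \FLM. Their main theorem~\cite[Theorem~2]{ABBMS26} gives, for every $\lambda\ge 1.678$, an algorithm with approximation ratio
\begin{equation}\label{eq:old}
  \max\{2\lambda,\ 3+6\exp(-\lambda)\},
\end{equation}
and the same bound on the integrality gap. The best choice of $\lambda$ gives $3.868$. A second algorithm achieves $\max\{\lambda,\,2+2\exp(-\lambda)\}$, which is $2.218$ at best, when the graph has a perfect matching~\cite[Theorem~4]{ABBMS26}.

The obstacle to a reduction to \UFL is that the LP may serve a client only partially. Abbasi et al.\ overcome it by moving the entire fractional solution onto one matching. They decompose the solution into maximum matchings, shift assignments along alternating paths and cycles, prove termination with a potential function, and track the amounts transferred between edges. They then apply the bifactor rounding algorithm of Byrka and Aardal~\cite{BA10}. We know of no other proof of their theorem.

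\paragraph{Our contribution.}
We replace the rerouting by one observation: \emph{a maximum matching covers at least one endpoint of every edge.} Every compatible pair therefore contains a client that is at least half served by the LP. After the facility openings are doubled, this client can be fully served, and its partner can follow it to the same facility.

In Section~\ref{sec:alg}, we turn this observation into an algorithm whose approximation ratio, measured against the same LP, is
\[
  \max\{2\lambda,\ 3+4\exp(-\lambda)\}.
\]
This is at most \eqref{eq:old} for every $\lambda$, and it gives $3.647$. The analysis consists of two short lemmas and one chain of inequalities. It uses no decomposition, alternating path, or potential function, and it covers the $2.218$ bound at the same time. Its external ingredients, Edmonds' matching results and the Byrka--Aardal algorithm, are both used in~\cite{ABBMS26} as well.

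Our proof is complete at the end of Section~\ref{sec:alg}, and the remaining parts are supplements. Section~\ref{sec:disc} shows that the rerouting subroutine of~\cite{ABBMS26} can itself be replaced by a formula. Appendix~\ref{app:direct} does without the Byrka--Aardal theorem and obtains the bound $3.373$.

\paragraph{Further related work.}
Letting one client of a matched pair represent both is an idea of Kim et al.~\cite{KSA23}, who use it for complete compatibility graphs. Aggregating the LP assignment at single clients, and comparing a cheapest matching under modified costs with the LP, both come from the perfectly matchable case in~\cite[Section~5]{ABBMS26}. The threshold $1/2$ is that of the classical rounding for vertex cover~\cite{Hoc82}. What we add is that these ideas suffice for arbitrary graphs, once the LP is used to choose the representatives. For other location problems with constraints among the clients, see Gourdin, Labb\'e, and Laporte~\cite{GLL00} and Friggstad and Wu~\cite{FW26}.

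\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
An \FLM instance consists of facilities $F$ with opening costs $f(i)\ge0$, a compatibility graph $G=(V,E)$ on the clients, and a metric $d$ on $F\cup V$. We assume that $F$ and $E$ are nonempty. For $e=\{j,k\}\in E$ and $i\in F$, write $d(e):=d(j,k)$ and $d(i,e):=d(i,j)+d(i,k)$. The triangle inequality gives
\begin{equation}\label{eq:tri}
  d(e)\ \le\ d(i,e)\ \le\ d(e)+2\,d(i,h)\qquad\text{for either endpoint } h\in e.
\end{equation}
A solution $(S,M,\sigma)$ consists of a set $S\subseteq F$, a maximum-cardinality matching $M$ of $G$, and a map $\sigma:M\to S$. Its cost is $f(S)+\sum_{e\in M}d(\sigma(e),e)$, where $f(S):=\sum_{i\in S}f(i)$. We write $d(S,\cdot):=\min_{i\in S}d(i,\cdot)$, and $\open(y):=\sum_{i}f(i)y_i$ for a vector $y$ indexed by $F$.

\paragraph{\ufl.}
A \UFL instance has facilities $F$ with opening costs $f$, clients $C$, and nonnegative assignment costs $w$ with $w(i,j)\le w(i,j')+w(i',j')+w(i',j)$ for all $i,i'\in F$ and $j,j'\in C$. A \emph{fractional solution} is a nonnegative pair $(p,q)$ with $\sum_i p_{i,j}=1$ and $p_{i,j}\le q_i$ for all $i\in F$ and $j\in C$. A \emph{$(\lambda,\beta)$-rounding algorithm} takes any fractional solution and finds, in polynomial time, a random nonempty set $S\subseteq F$ with
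\[
  \E\Big[f(S)+\sum_{j\in C}\min_{i\in S}w(i,j)\Big]
  \le \lambda\,\open(q)+\beta\sum_{j\in C}\sum_{i\in F}w(i,j)\,p_{i,j}.
\]

\begin{proposition}[Byrka and Aardal~\cite{BA10}]\label{prop:ba}
\UFL has a $(\lambda,\beta)$-rounding algorithm whenever $\lambda\ge1.678$ and $\beta\ge1+2\exp(-\lambda)$.
\end{proposition}

\paragraph{Maximum matching.}
Let $\delta(j)$ be the set of edges at $j$, and let $\PMM(G)$ be the convex hull of the incidence vectors of the maximum matchings of $G$.

\begin{proposition}[Edmonds~\cite{Edm65}; see~\cite{Sch03}]\label{prop:match}
Given edge costs $c$, a minimum-cost maximum matching $M$ can be found in polynomial time. The polytope $\PMM(G)$ has a polynomial-time separation oracle.
\end{proposition}

By convexity, such an $M$ satisfies $\sum_{e\in M}c(e)\le\sum_{e\in E}c(e)z_e$ for every $z\in\PMM(G)$.

\section{LP relaxation}\label{sec:lp}

We use the relaxation of~\cite{ABBMS26} unchanged. With $x_e:=\sum_{i\in F}x_{i,e}$ and $\conn(x):=\sum_{i\in F}\sum_{e\in E}d(i,e)\,x_{i,e}$, it reads
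\begin{align}
  \min\quad & \open(y)+\conn(x) \tag{$\mathrm{LP}_{\mathrm{FLM}}$}\label{lp}\\
  \text{s.t.}\quad & (x_e)_{e\in E}\in\PMM(G), \label{lp:pmm}\\
  & \textstyle\sum_{e\in\delta(j)}x_{i,e}\le y_i, && \forall i\in F,\ j\in V, \label{lp:open}\\
  & x,y\ge0. \nonumber
\end{align}
An \FLM solution gives a feasible point of the same cost, in which $y_i$ indicates $i\in S$ and $x_{i,e}$ indicates that $e\in M$ and $\sigma(e)=i$. By Proposition~\ref{prop:match}, the ellipsoid method solves \eqref{lp} in polynomial time.

For a feasible $(x,y)$ and a client $j$, define
\[
  x_{i,j}:=\sum_{e\in\delta(j)}x_{i,e},\qquad
  x_j:=\sum_{i\in F}x_{i,j}=\sum_{e\in\delta(j)}x_e,\qquad
  a_j:=\sum_{i\in F}d(i,j)\,\frac{x_{i,j}}{x_j},
\]
with $a_j:=0$ if $x_j=0$. Thus $x_j$ is the extent to which $j$ is matched, and $a_j$ is its average distance to the facilities that serve it. Constraint \eqref{lp:open} says that $x_{i,j}\le y_i$.

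\section{3.647-approximation algorithm for \FLM}\label{sec:alg}

To treat both cases together, let $\kappa:=1$ if $G$ has a perfect matching and $\kappa:=2$ otherwise.

\paragraph{Algorithm description.}
Fix a $(\lambda,\beta)$-rounding algorithm for \UFL. Algorithm~\ref{alg:main} gives every compatible pair a \emph{representative}. It prices each pair by its length plus an estimate of the cost for both clients to travel from the representative to a facility. It then chooses a cheapest maximum matching and rounds a \UFL instance whose clients are the representatives of the matched pairs.

\begin{algorithm}[ht]
\caption{A $3.647$/$2.218$-approximation algorithm for \FLM}\label{alg:main}
\begin{algorithmic}[1]
  \State Compute an optimal solution $(x,y)$ to \eqref{lp}.
  \State For each $e\in E$, let $h(e)$ be the endpoint $j$ with larger $x_j$, breaking ties in favor of smaller $a_j$.
  \State Find a minimum-cost maximum matching $M$ for the costs $c(e):=d(e)+2\beta\,a_{h(e)}$.
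  \State On the \UFL instance with clients $C:=\{h(e):e\in M\}$ and assignment costs $2d$, round the fractional solution $p_{i,j}:=x_{i,j}/x_j$, $q:=\kappa y$ to a set $S$.\label{step:round}
  \State \Return $(S,M,\sigma)$, where $\sigma(e)$ is a facility of $S$ nearest to $h(e)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in polynomial time and returns a solution of expected cost at most
\[
  \kappa\lambda\cdot\open(y)+(1+\kappa\beta)\cdot\conn(x).
\]
Hence, for every $\lambda\ge1.678$, the approximation ratio and the integrality gap of \eqref{lp} are at most $\max\{2\lambda,\,3+4\exp(-\lambda)\}$. If $G$ has a perfect matching, they are at most $\max\{\lambda,\,2+2\exp(-\lambda)\}$.
\end{theorem}

Proposition~\ref{prop:ba} allows $(\lambda,\beta)=(1.8235,\,1.323)$, which gives $3.647$ for all graphs. It also allows $(\lambda,\beta)=(2.218,\,1.218)$, which gives $2.218$ for perfectly matchable graphs.\footnote{In the bounds for general $\lambda$ we treat $\beta=1+2\exp(-\lambda)$ as exact. Rounding it up to a rational number, as in these two choices, changes the ratio by an arbitrarily small amount.}

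We need two lemmas. The first is the observation from the introduction.

\begin{lemma}\label{lem:cover}
Every $e=\{j,k\}\in E$ satisfies
\[
  x_j+x_k\ge 2/\kappa,\qquad x_{h(e)}\ge1/\kappa,\qquad 2a_{h(e)}\le\kappa\,(a_j+a_k).
\]
\end{lemma}
\begin{proof}
Let $\kappa=2$. Every maximum matching covers $j$ or $k$, since otherwise $e$ could be added to it. Averaging over maximum matchings, \eqref{lp:pmm} gives $x_j+x_k\ge1$, and so $x_{h(e)}\ge1/2$. The third inequality holds because $a_j,a_k\ge0$.

Let $\kappa=1$. Every maximum matching covers both clients, so $x_j=x_k=1$. The tie-breaking rule then gives $a_{h(e)}=\min\{a_j,a_k\}$.
\end{proof}

\begin{lemma}\label{lem:conn}
$\displaystyle\sum_{e\in E}x_e\,d(e)\ \le\ \conn(x)\ =\ \sum_{j\in V}x_ja_j\ =\sum_{e=\{j,k\}\in E}x_e\,(a_j+a_k)$.
\end{lemma}
\begin{proof}
The inequality follows from $d(e)\le d(i,e)$. Splitting each $d(i,e)$ between the endpoints of $e$ gives $\conn(x)=\sum_j\sum_i d(i,j)\,x_{i,j}=\sum_jx_ja_j$. For the last equality, substitute $x_j=\sum_{e\in\delta(j)}x_e$.
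\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $j\in C$ has $x_j\ge1/\kappa$ by Lemma~\ref{lem:cover}, so $p_{i,j}\le\kappa x_{i,j}\le q_i$ and $\sum_ip_{i,j}=1$. Thus $(p,q)$ in Step~\ref{step:round} is a fractional solution, in which client $j$ pays $2a_j$. All steps take polynomial time. The edges of $M$ have distinct representatives, and therefore
\begin{align*}
  \E[\text{cost}]
  &\le \E\Big[f(S)+\sum_{e\in M}2\,d(S,h(e))\Big]+\sum_{e\in M}d(e)
     &&\text{by \eqref{eq:tri}}\\
  &\le \kappa\lambda\,\open(y)+\sum_{e\in M}\big(d(e)+2\beta a_{h(e)}\big)
     &&\text{by the rounding guarantee}\\
  &\le \kappa\lambda\,\open(y)+\sum_{e\in E}x_e\big(d(e)+2\beta a_{h(e)}\big)
     &&\text{by the choice of $M$ and \eqref{lp:pmm}}\\
  &\le \kappa\lambda\,\open(y)+(1+\kappa\beta)\,\conn(x)
     &&\text{by Lemmas~\ref{lem:cover} and~\ref{lem:conn}.}
\end{align*}
This is at most $\max\{\kappa\lambda,\,1+\kappa\beta\}$ times the LP optimum. Some outcome costs no more than the expectation, so the same factor bounds the integrality gap. Proposition~\ref{prop:ba} with $\beta=1+2\exp(-\lambda)$ gives the stated ratios.
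\end{proof}

\section{Discussion and future directions}\label{sec:disc}

Algorithm~\ref{alg:main} chooses its own matching, whereas the rerouting subroutine of~\cite{ABBMS26} accepts any prescribed maximum matching $M$. Lemma~\ref{lem:cover} handles that task too. Set $\tilde x_{i,e}:=0$ for $e\notin M$, and
\[
  \tilde x_{i,e}:=\frac{x_{i,j}+x_{i,k}}{x_j+x_k}\qquad\text{for } e=\{j,k\}\in M.
\]
For $e\in M$ we have $\tilde x_e=1$ and $\tilde x_{i,e}\le\kappa y_i$, so $(\tilde x,\kappa y)$ is feasible to \eqref{lp}. Apply \eqref{eq:tri} with $h=j$ to the term $x_{i,j}$ and with $h=k$ to the term $x_{i,k}$. This gives $\sum_id(i,e)\,\tilde x_{i,e}\le d(e)+\kappa(x_ja_j+x_ka_k)$. Summing over $M$ and using Lemma~\ref{lem:conn}, we obtain
\[
  \conn(\tilde x)\le\kappa\,\conn(x)+\sum_{e\in M}d(e).
\]
These are exactly the guarantees of the two rerouting lemmas~\cite[Lemmas~2 and~6]{ABBMS26}. The algorithm of Abbasi et al.\ thus keeps its ratio when this formula replaces its subroutine.

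It remains open to determine the integrality gap of \eqref{lp}. In particular, Abbasi et al.\ show that rerouting must lose a factor of at least $3/2$ in the opening cost, and they expect this to be the right factor. Our arguments, like theirs, lose a factor of $2$.

\begin{thebibliography}{99}
\bibitem{ABBMS26} F.~Abbasi, M.~B\"ohm, J.~Byrka, M.~Mohammadi, and Y.~Shin. Servicing matched client pairs with facilities. arXiv:2602.19680, 2026.
\bibitem{BA10} J.~Byrka and K.~Aardal. An optimal bifactor approximation algorithm for the metric uncapacitated facility location problem. \emph{SIAM J. Comput.}, 39(6):2212--2231, 2010.
\bibitem{BGS10} J.~Byrka, M.~Ghodsi, and A.~Srinivasan. LP-rounding algorithms for facility-location problems. arXiv:1007.3611, 2010.
\bibitem{CS03} F.~A. Chudak and D.~B. Shmoys. Improved approximation algorithms for the uncapacitated facility location problem. \emph{SIAM J. Comput.}, 33(1):1--25, 2003.
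\bibitem{Edm65} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.
\bibitem{FW26} Z.~Friggstad and P.~Wu. Facility location with customer incompatibilities. arXiv:2611.00604, 2026.
\bibitem{GLL00} \'E.~Gourdin, M.~Labb\'e, and G.~Laporte. The uncapacitated facility location problem with client matching. \emph{Oper. Res.}, 48(5):671--685, 2000.
\bibitem{Hoc82} D.~S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. \emph{SIAM J. Comput.}, 11(3):555--556, 1982.
\bibitem{KSA23} K.~Kim, Y.~Shin, and H.-C. An. Constant-factor approximation algorithms for parity-constrained facility location and $k$-center. \emph{Algorithmica}, 85, 2023. See also arXiv:1907.03129.
\bibitem{Li13} S.~Li. A 1.488 approximation algorithm for the uncapacitated facility location problem. \emph{Inform. and Comput.}, 222:45--58, 2013.
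\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{STA97} D.~B. Shmoys, \'E.~Tardos, and K.~Aardal. Approximation algorithms for facility location problems. In \emph{STOC}, 1997.
\bibitem{Svi02} M.~Sviridenko. An improved approximation algorithm for the metric uncapacitated facility location problem. In \emph{IPCO}, 2002.
\end{thebibliography}

\appendix
\section{3.373-approximation algorithm without Proposition~\ref{prop:ba}}\label{app:direct}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the bounds $3.868$ and $2.218$ can be proved without citing any result on \UFL. The rounding is a version of the scaled Chudak--Shmoys scheme~\cite{CS03,Svi02,BA10}. Lemma~\ref{lem:client} is a slightly weaker form of the per-client bound of Byrka, Ghodsi, and Srinivasan~\cite[Theorem~2.5]{BGS10}, proved by integrating over distances in the spirit of~\cite{Svi02,Li13}.

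\paragraph{Algorithm description.}
Solve \eqref{lp}, fix $\lambda>2$, and set $\bar y:=\lambda y$. Lemma~\ref{lem:cover} and \eqref{lp:open} give $\bar y(F)\ge1$. For a client $j$, let $B(j,r):=\{i\in F:d(i,j)\le r\}$. Let $R_j$ be the least $r$ with $\bar y(B(j,r))\ge1$, and put $B_j:=B(j,R_j)$.

Scan the clients in nondecreasing order of $R_j$, and call $j$ a \emph{center} if $B_j$ is disjoint from the balls of all earlier centers. Each center $j$ opens one facility of $B_j$, choosing $i$ with probability $\pi_i:=\bar y_i/\bar y(B_j)\le\bar y_i$. Set $\pi_i:=0$ outside the balls of the centers. In addition, open each facility $i$ with probability $\min\{1,\bar y_i-\pi_i\}$. All these choices are independent.

Let $S$ be the set of open facilities. Return a minimum-cost maximum matching for the costs $d(S,e)$, with each pair assigned to its best facility in $S$.

\paragraph{Analysis.}
We prove the following bound.

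\begin{theorem}\label{thm:direct}
For $\lambda=3.373$, the expected cost is at most $3.373$ times the optimum of \eqref{lp}. If $G$ has a perfect matching and $\lambda=2.218$, it is at most $2.218$ times that optimum.
\end{theorem}

For $t>1$, define
\[
  b(t):=\max\Big\{1+2\exp(-t),\ \frac{t}{t-1}\big(\exp(-1)+2\exp(-t)\big)\Big\}.
\]
The function $b$ is decreasing, while $(t-1)\,b(t)$ is increasing. Indeed, the two branches of the latter have derivatives $1-2(t-2)\exp(-t)$ and $\exp(-1)-2(t-1)\exp(-t)$. Both are positive because $(t-1)\exp(-t)\le\exp(-2)$.

\begin{lemma}\label{lem:client}
If $t:=\lambda x_j>1$, then $\E[d(S,j)]\le b(t)\,a_j$.
\end{lemma}
\begin{proof}
The ball $B_j$ meets the ball of a center $j'$ with $R_{j'}\le R_j$, possibly $j'=j$. Since $j'$ opens a facility in its ball, $d(S,j)\le R_j+2R_{j'}\le3R_j$ always holds. Next, apply $1-z\le\exp(-z)$ to each independent choice. This shows that any $A\subseteq F$ is disjoint from $S$ with probability at most $\exp(-\bar y(A))$.

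Let $u(r):=\sum_{i:\,d(i,j)>r}x_{i,j}/x_j$, so that $a_j=\int_0^\infty u(r)\,dr$. By \eqref{lp:open}, $\bar y(B(j,r))\ge t\,(1-u(r))$. Hence $u(r)>1-1/t$ for $r<R_j$, and for every $r$,
\[
  \Pr[d(S,j)>r]\le\varphi(u(r)),\qquad\text{where }\varphi(u):=\exp(-t(1-u)).
\]
As $\varphi$ is convex, checking the endpoints of each interval shows that
\[
  \varphi(u)\le u+\exp(-t)\ \text{ on }[0,1],
  \qquad
  \varphi(u)+2\exp(-t)\le b(t)\,u\ \text{ on }[1-1/t,\,1].
\]
Using the first bound for $r\ge R_j$ and then the second for $r<R_j$, we get
\[
  \E[d(S,j)]\le\int_0^{3R_j}\!\varphi(u(r))\,dr
  \le\int_0^{R_j}\!\big(\varphi(u(r))+2\exp(-t)\big)\,dr+\int_{R_j}^{3R_j}\!u(r)\,dr
  \le b(t)\,a_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Facility $i$ is open with probability at most $\bar y_i$, so $\E[f(S)]\le\lambda\,\open(y)$. For $e=\{j,k\}$, put $m_e:=\min\{d(S,j),d(S,k)\}$. By \eqref{lp:pmm}, \eqref{eq:tri}, and Lemma~\ref{lem:conn}, the assignment cost is at most
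\[
  \sum_{e\in E}x_e\,d(S,e)\le\conn(x)+2\sum_{e\in E}x_e\,m_e.
\]

We claim that $\E[m_e]\le b(\lambda-1)(a_j+a_k)$. Put $t_j:=\lambda x_j$ and $t_k:=\lambda x_k$, so that $t_j+t_k\ge\lambda$ by Lemma~\ref{lem:cover}. If one of them is at least $\lambda-1$, the claim follows from Lemma~\ref{lem:client}, since $b$ is decreasing. Otherwise both lie in $(1,\lambda-1)$. Then Lemma~\ref{lem:client} and the monotonicity of $(t-1)\,b(t)$ give
\[
  (\lambda-2)\E[m_e]\le(t_j-1)\E[d(S,j)]+(t_k-1)\E[d(S,k)]
  \le(\lambda-2)\,b(\lambda-1)(a_j+a_k),
\]
which proves the claim. By Lemma~\ref{lem:conn}, the expected assignment cost is at most $(1+2b(\lambda-1))\,\conn(x)$. The first statement follows from $b(2.373)<1.1865$.

If $G$ has a perfect matching, then $x_j=1$ for all $j$, so $2\E[m_e]\le\E[d(S,j)+d(S,k)]\le b(\lambda)(a_j+a_k)$. The expected assignment cost is then at most $(1+b(\lambda))\,\conn(x)$, and $b(2.218)<1.218$.
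\end{proof}

\end{document}
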